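\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sub}{\mathcal S}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\conv}{\operatorname{conv}}

\title{The Chappell--Friedl--Sanyal Face-Number Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chappell, Friedl and Sanyal conjectured that the $f$-vector of the double order polytope of a finite poset is bounded entrywise by that of its double chain polytope.
We disprove this with a poset on eleven elements, and show that the double order polytope can have exponentially more faces.
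We also determine what remains true.
The inequality holds for all posets in dimension at most two and in codimension at most two, and it fails in every other fixed dimension and codimension.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Stanley \cite{Sta86} associated two $n$-dimensional polytopes with a poset $P$ on $n$ elements.
The vertices of the order polytope $\OO(P)$ are the indicator vectors of the filters of $P$, and those of the chain polytope $\CC(P)$ are the indicator vectors of the antichains.
Hibi and Li \cite{HL16} compared the facets and conjectured that $f_k(\OO(P))\leq f_k(\CC(P))$ for all $k$, where $f_k$ counts faces of dimension $k$.
The cases $k=1$ and $k=2$ were settled in \cite{Hib+17} and \cite{FLM26}.
Fourier \cite{Fou26} recently proved the whole conjecture; see also Goel \cite{Goe26}.

Chappell, Friedl and Sanyal \cite{CFS17} studied centrally symmetric counterparts of these polytopes.
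The \emph{twisted prism} over a polytope $Q$ is
\[
 \tp Q=\conv\bigl(Q\times\{1\}\ \cup\ (-Q)\times\{-1\}\bigr).
\]
Up to a scaling of coordinates, $\tp\OO(P)$ and $\tp\CC(P)$ are the \emph{double order polytope} and the \emph{double chain polytope} of the double poset induced by $P$.
The first is polar to Geissinger's polytope of valuations on a distributive lattice \cite{Gei81,CFS17}.
The second is the Hansen polytope \cite{Han77} of the comparability graph of $P$.
Face numbers of Hansen polytopes have served as test cases for Kalai's conjectures on centrally symmetric polytopes \cite{SWZ09,Fre+13}.
The two twisted prisms have the same Ehrhart polynomial, and it was conjectured in \cite{CFS17} that
\begin{equation}\label{eq:conj}
 f_k(\tp\OO(P))\leq f_k(\tp\CC(P))\qquad(0\leq k\leq n).
\end{equation}
Fourier's theorem compares the faces at heights $\pm1$, but says nothing about the faces that join the two heights.

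We show that \eqref{eq:conj} is false.
For a polytope $Q$, put $F_Q(t)=\sum_{k=0}^{\dim Q}f_k(Q)t^k$.
For $N\geq0$, let $P_N$ be the poset on $2N+5$ elements with cover relations
\[
 a_i<q<c_i,\qquad a_i<r_l,\qquad p_l<c_i,\qquad p_l<r_l
 \qquad(i=1,2,\quad 1\leq l\leq N).
\]

\begin{theorem}\label{thm:formula}
For every $N\geq0$, the difference $F_{\tp\CC(P_N)}-F_{\tp\OO(P_N)}$ equals
\[
 18t^2(1+t)^2\Bigl((t^2+3t+1)^N+t(t^2+4t+2)^N-t(t^2+4t+3)^N\Bigr).
\]
\end{theorem}

For the eleven-element poset $P_3$, this polynomial is
\begin{equation}\label{eq:three}
 18t^2\bigl(1-8t-49t^2-88t^3-60t^4+19t^6+8t^7+t^8\bigr).
\end{equation}
Thus \eqref{eq:conj} fails for $k=3,4,5,6$, and the double order polytope has $3168$ more faces in total.
We do not claim that eleven elements are necessary.

Our second theorem decides \eqref{eq:conj} in each fixed dimension and each fixed codimension.

\begin{theorem}\label{thm:range}
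\leavevmode
\begin{enumerate}
\item[(a)] For every poset with $n$ elements, \eqref{eq:conj} holds for $k\in\{2,n-1\}$, and it is an equality for $k\in\{0,1,n\}$.
\item[(b)] For $N\geq4$ and $n=2N+5$, the poset $P_N$ violates \eqref{eq:conj} for all $3\leq k\leq n-4$.
\item[(c)] For every $j\geq3$, some poset violates \eqref{eq:conj} in codimension $j$, that is, for $k=n+1-j$.
\item[(d)] There is a constant $\gamma>1$ such that, for the disjoint union $P$ of $m$ copies of $P_3$, the polytope $\tp\OO(P)$ has at least $\gamma^m/3$ times as many nonempty faces as $\tp\CC(P)$.
\end{enumerate}
\end{theorem}

The three equalities in (a) are included for completeness; compare the face descriptions in \cite{CFS17}.

\medskip
\noindent\textbf{Outline of the proof.}
The method comes from \cite{Fou26} and is recalled in Section~\ref{sec2}.
Fourier moves from $\OO(P)$ to $\CC(P)$ by steps $Q\to Q'$ in which fibres $[L,U]$ over a base $B$ become $[0,U-L]$.
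He then counts faces through the subdivisions of $B$ induced by $L$ and $U$.
Section~\ref{sec3} lifts such a step to the twisted prisms.
Over $\tp B$ there are four functions $L^\pm,U^\pm$, and
\[
 F_{\tp Q'}-F_{\tp Q}=F_{\RR^{++}}+F_{\RR^{--}}-F_{\RR^{+-}}-F_{\RR^{-+}},
\]
where $\RR^{\delta\eta}$ is the common refinement of the subdivisions induced by $L^\delta$ and $U^\eta$.

The right-hand side compares equal signs with opposite signs.
In Section~\ref{sec4}, each pair $p_l<r_l$ contributes a hexagon that favours opposite signs by one vertex, and this gives Theorem~\ref{thm:formula}.
Section~\ref{sec5} uses Fourier's transversality theorem to show that cells of dimension at most two never contribute negatively.
Ridges are counted directly in Section~\ref{sec6}.
Section~\ref{sec7} changes many fibres at once to obtain counterexamples in fixed codimension, and Section~\ref{sec8} completes the proof of Theorem~\ref{thm:range}.

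\section{Chain--order polytopes and their fibres}\label{sec2}

All posets are finite, and chains and antichains may be empty.
For a polytopal complex $\mathcal K$, the polynomial $F_{\mathcal K}(t)$ counts the nonempty cells by dimension.
The \emph{carrier} of a point of a polytope is the face containing it in its relative interior.
A convex or concave piecewise-affine function $f$ on a polytope induces a subdivision $\Sub(f)$ into its domains of affinity and their faces.
We write $\vee$ for common refinement.

The following lemma is extracted from the proof of \cite[Lemma~4.1]{Fou26}.

\begin{lemma}\label{lem:count}
Let $f$ be a convex and $g$ a concave piecewise-affine function on a polytope $B$.
Then $\Sub(f-g)=\Sub(f)\vee\Sub(g)$.
Suppose also that $f\leq g$.
If $f(u)=g(u)$, then $f$ and $g$ agree and are affine on the carrier of $u$.
If $\mathcal D$ is the complex of faces of $B$ on which $f=g$, then the polytope $\{(u,z):u\in B,\ f(u)\leq z\leq g(u)\}$ has face polynomial
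\[
 F_{\Sub(f)}+F_{\Sub(g)}-F_{\mathcal D}+t(F_B-F_{\mathcal D}).
\]
\end{lemma}

\begin{proof}
A sum of two convex functions is affine on a convex set only if both summands are.
A nonnegative concave function that vanishes at a point vanishes on its carrier.
These two facts give the first two assertions.

According as its last coefficient is negative, positive or zero, a linear form exposes the graph of $f$ over a cell of $\Sub(f)$, the graph of $g$ over a cell of $\Sub(g)$, or the preimage of a face of $B$.
All these sets are faces.
Those over $\mathcal D$ belong to all three lists, and the others belong to exactly one.
The preimage of a face outside $\mathcal D$ has dimension one more than that face.
\end{proof}

Adjoin a largest element $\hat1$ to $P$.
For an order ideal $I\subseteq P$, put $J=(P\setminus I)\cup\{\hat1\}$, and consider the cone of nonnegative vectors $v\in\mathbb R^{I\cup J}$ with
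\begin{equation}\label{eq:cone}
 \begin{aligned}
 v_j&\leq v_{j'}&&(j\leq j'\text{ in }J),\\
 \sum_{i\in K}v_i&\leq v_j&&(j\in J,\ K\subseteq I\text{ a chain below }j).
 \end{aligned}
\end{equation}
Its slice $v_{\hat1}=1$ is the \emph{chain--order polytope} $Q_I(P)$.
It is a lattice polytope \cite{FF16,Fan+20}, so its vertices are precisely its $0/1$ points.
The extreme cases $I=\varnothing$ and $I=P$ give $\OO(P)$ and $\CC(P)$.
As these polytopes already lie at height one, we take $\tp Q=\conv(Q\cup-Q)$ for them.

Fix a minimal element $q$ of $P\setminus I$, and put
\[
 Q=Q_I(P),\qquad Q'=Q_{I\cup\{q\}}(P),\qquad B=Q_I(P\setminus\{q\}).
\]
For $v$ in the cone over $B$, let $L(v)$ be the largest sum of $v$ along a chain strictly below $q$.
Let $U(v)$ be the smallest $v_r$ with $q<r\leq\hat1$.
All elements below $q$ lie in $I$, and all elements above $q$ lie in $J$.

\begin{proposition}[{\cite[Propositions~3.1 and~5.2]{Fou26}}]\label{prop:fourier}
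Forgetting the coordinate $q$ maps $Q$ and $Q'$ onto $B$, with fibres $[L,U]$ and $[0,U-L]$.
If cells $A\in\Sub(L)$ and $C\in\Sub(U)$ share a relative interior point with carrier $E$, then
\[
 \dim(A\cap C)=\dim A+\dim C-\dim E.
\]
\end{proposition}

We need one consequence of the dimension formula:
\begin{equation}\label{eq:common}
 \text{a common cell of $\Sub(L)$ and $\Sub(U)$ is a face of $B$.}
\end{equation}
Indeed, such a cell $A$ has the dimension of the smallest face $E$ containing it.
The same holds for each facet of $A$, so the boundary of $A$ lies in the boundary of $E$.
Hence $A=E$.

\section{A signed identity for twisted prisms}\label{sec3}

For $u\in\tp B$, put $h^\pm=(1\pm u_{\hat1})/2$.
A \emph{decomposition} of $u$ is a pair $(v^+,v^-)$ of points in the cone over $B$ with $u=v^+-v^-$ and $v^\pm_{\hat1}=h^\pm$.
We write a vector as $d=d_I+d_J$, with the summands supported in $I$ and in $J$.

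\begin{lemma}\label{lem:canonical}
Every $u\in\tp B$ has a decomposition $(u^+,u^-)$ with the following property.
If $(u^++d,u^-+d)$ is a decomposition, then $d_I\geq0$ and $d_J\leq0$, and replacing $d$ by $d_I$ or by $d_J$ again gives a decomposition.
\end{lemma}

\begin{proof}
Lowering coordinates in $I$ preserves \eqref{eq:cone}.
Thus some decomposition has $v_i^\pm=\max(\pm u_i,0)$ for all $i\in I$, and these are the smallest possible values.
The decompositions with these values form a compact set that is closed under coordinatewise maximum.
Let $(u^+,u^-)$ be its largest element.

For $d$ as in the statement, we have $d_I\geq0$.
Lowering the coordinates in $I$ shows that $d_J$ gives a decomposition, so $d_J\leq0$.
The points $u^\pm+d_I$ satisfy the first line of \eqref{eq:cone} because $u^\pm$ do.
They satisfy the second because $u^\pm+d$ do and $d_J\leq0$.
\end{proof}

Define
\[
 L^\pm(u)=L(u^\pm),\qquad U^\pm(u)=U(u^\pm).
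\]
By Lemma~\ref{lem:canonical}, $L^\pm(u)$ is the minimum of $L(v^\pm)$ over all decompositions, and $U^\pm(u)$ is the maximum of $U(v^\pm)$.
Hence $L^\pm$ is convex, $U^\pm$ is concave, both are piecewise affine, and $L^\pm\leq U^\pm$.
For signs $\delta,\eta$, put
\[
 \RR^{\delta\eta}=\Sub(L^\delta)\vee\Sub(U^\eta).
\]

\begin{proposition}\label{prop:identity}
The fibres of $\tp Q$ and $\tp Q'$ over $\tp B$ are
\[
 [L^+-U^-,\ U^+-L^-]\qquad\text{and}\qquad[L^--U^-,\ U^+-L^+],
\]
and
\begin{equation}\label{eq:identity}
 F_{\tp Q'}-F_{\tp Q}=\sum_{\delta,\eta}\delta\eta\,F_{\RR^{\delta\eta}}.
\end{equation}
\end{proposition}

\begin{proof}
The fibre of $\tp Q$ over $u$ is the union of the intervals
\[
 [L(v^+),U(v^+)]-[L(v^-),U(v^-)]
\]
over all decompositions of $u$.
The interval for $(u^+,u^-)$ contains all the others.
The fibre of $\tp Q'$ is found in the same way.
The two fibres have equal length, so the terms of Lemma~\ref{lem:count} that involve $\mathcal D$ or the base are the same for both polytopes.
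The remaining terms give \eqref{eq:identity}.
\end{proof}

In our examples, the base poset $P^\circ$ is the disjoint union of two antichains, an ideal $I$ and a filter.
We then use \emph{reflected coordinates}, replacing $v_j$ by $v_{\hat1}-v_j$ for $j\in P^\circ\setminus I$.
This linear substitution turns $B=Q_I(P^\circ)=\OO(P^\circ)$ into $\CC(P^\circ)$.
Now every coordinate in $P^\circ$ can be lowered, so $u_p^\pm=\max(\pm u_p,0)$ for all $p\in P^\circ$.
Consequently, $\tp B$ is given by
\begin{equation}\label{eq:base}
 \pm\sum_{p\in K}u_p\leq h^\pm\qquad(K\subseteq P^\circ\text{ a chain}).
\end{equation}
This splitting into positive and negative parts is the one used for anti-blocking polytopes in \cite[Section~3]{CFS17}.

\section{Hexagonal fibres and the counterexample}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $I$ be the set of minimal elements of $P_N$.
Then $Q=\OO(P_N)$, and reflecting the coordinates of the maximal elements turns $Q'$ into $\CC(P_N)$.
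It therefore suffices to evaluate \eqref{eq:identity} for this single step.

In reflected coordinates, write
\[
 a=(u_{a_1},u_{a_2}),\qquad c=(u_{c_1},u_{c_2}),\qquad x_l=u_{r_l},\qquad y_l=u_{p_l},
\]
and
\[
 A^\pm=\max(0,\pm u_{a_1},\pm u_{a_2}),\qquad C^\pm=\max(0,\pm u_{c_1},\pm u_{c_2}).
\]
Then $L^\pm=A^\pm$ and $U^\pm=h^\pm-C^\pm$.
The inequalities \eqref{eq:base} can be grouped as
\begin{equation}\label{eq:grouped}
 \begin{gathered}
 \sigma^\pm:=h^\pm-A^\pm-C^\pm\geq0,\\
 \pm x_l\leq h^\pm-A^\pm,\qquad \pm y_l\leq h^\pm-C^\pm,\qquad \pm(x_l+y_l)\leq h^\pm.
 \end{gathered}
\end{equation}
We drop the condition $h^++h^-=1$.
This replaces each cell by the cone over it and multiplies the cell polynomials by $t$.

\smallskip
\noindent\emph{Step 1: description of the cells.}
The \emph{type} of a point is the set of inequalities in \eqref{eq:grouped} that hold with equality there.
Call one of the functions $A^\pm,C^\pm$ \emph{absent} from a type if it appears in none of these inequalities.

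A relatively open cell of $\RR^{\delta\eta}$ is specified by the equalities in \eqref{eq:base}, together with the branches attaining the maxima $A^\delta$ and $C^\eta$.
Equivalently, it is specified by a type and by the maximizing branches of $A^\delta$, of $C^\eta$, and of every function that is not absent.

All three branches of $A^\delta$ are maximal exactly when $a=0$.
Thus $a$ vanishes everywhere or nowhere on a relatively open cell.
The cells with $a=0$ do not depend on $\delta$, so they cancel in \eqref{eq:identity}.
Likewise, the cells with $a\neq0$ and $c=0$ do not depend on $\eta$ and cancel.
We assume from now on that $a\neq0$ and $c\neq0$.

\smallskip
\noindent\emph{Step 2: the hexagon.}
The quantities $a$, $c$ and $\sigma^\pm\geq0$ can be prescribed independently, and they determine $h^\pm$.
Each pair $(x_l,y_l)$ then ranges over the polygon given by the second line of \eqref{eq:grouped}.
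Denote the sides of this polygon by $X^\pm,Y^\pm,Z^\pm$, following the order of that line.
Their cyclic order is
\[
 X^+,\ Z^+,\ Y^+,\ X^-,\ Z^-,\ Y^-.
\]
Each normal vector is the sum of its two neighbours.
The lattice length of a side is therefore the sum of the neighbouring right-hand sides minus its own:
\[
 |X^\pm|=A^++A^-+\sigma^\mp,\qquad |Y^\pm|=C^++C^-+\sigma^\mp,\qquad |Z^\pm|=\sigma^\pm.
\]
Since $a,c\neq0$, the first four lengths are positive.
So the polygon is a hexagon, except that $Z^\pm$ shrinks to a vertex when $\sigma^\pm=0$.

A type $\tau$ thus consists of a choice of the positive numbers among $\sigma^+,\sigma^-$, and of nonempty faces $G_1,\ldots,G_N$ of the polygon.
Every type occurs for every $a,c\neq0$.
For fixed $a,c$, the points of type $\tau$ form a set of dimension
\[
 w(\tau)=\#\{\epsilon:\sigma^\epsilon>0\}+\sum_l\dim G_l.
\]

\smallskip
\noindent\emph{Step 3: the signed count.}
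The function $A^\delta$ divides $\mathbb R^2\setminus\{0\}$ into three rays and three open sectors, counted by $g=3t+3t^2$.
The functions $A^+$ and $A^-$ together give six of each, counted by $2g$.
The same holds for $C^\pm$.
Let $\chi_\tau(f)$ be $1$ if $f$ is absent from $\tau$, and $0$ otherwise.
The cones of $\RR^{\delta\eta}$ with $a,c\neq0$ are counted by
\[
 g^2\sum_\tau t^{w(\tau)}\bigl(2-\chi_\tau(A^{-\delta})\bigr)\bigl(2-\chi_\tau(C^{-\eta})\bigr).
\]
Let $T_{\delta\eta}$ be the sum of $t^{w(\tau)}$ over the types from which both $A^\delta$ and $C^\eta$ are absent.
Central symmetry gives $T_{--}=T_{++}$ and $T_{-+}=T_{+-}$, so
\begin{equation}\label{eq:types}
 t\,(F_{\tp Q'}-F_{\tp Q})=2g^2(T_{++}-T_{+-}).
\end{equation}

The functions $A^+$ and $C^+$ are both absent exactly when $\sigma^+>0$ and no $G_l$ lies in $X^+$ or $Y^+$.
These two sides are then disjoint, so two edges and four vertices are excluded.
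The cases $\sigma^->0$ and $\sigma^-=0$ give
\[
 T_{++}=t^2(t^2+4t+2)^N+t(t^2+3t+1)^N.
\]
The functions $A^+$ and $C^-$ are both absent exactly when $\sigma^+,\sigma^->0$ and no $G_l$ lies in $X^+$ or $Y^-$.
These two sides are adjacent, so only three vertices are excluded, and
\[
 T_{+-}=t^2(t^2+4t+3)^N.
\]
Substitution in \eqref{eq:types} proves the theorem.
\end{proof}

Write the polynomial of Theorem~\ref{thm:formula} as $18t^2W_N$, with $W_N=\sum_iw_{N,i}t^i$.

\begin{lemma}\label{lem:signs}
If $N\geq4$, then $w_{N,i}<0$ for $1\leq i\leq2N-1$.
\end{lemma}

\begin{proof}
The binomial theorem gives $w_{N,0}=1$ and
\[
 w_{N,2N}=1+5N+\binom N2,\qquad w_{N,2N-1}=4N+3\binom N2-21\binom N3.
\]
The last number is zero for $N=3$ and negative for $N\geq4$.
We show by induction on $N\geq3$ that $w_{N,i}<0$ for $1\leq i\leq2N-2$.
For $N=3$, see \eqref{eq:three}.

One has $W_{N+1}=(t^2+3t+1)W_N-E$, where
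\[
 E=t(1+t)^2\bigl((t+2)(t^2+4t+3)^N-(t+1)(t^2+4t+2)^N\bigr).
\]
Coefficientwise, $E\geq t(1+t)^2(t^2+4t+3)^N$.
So the coefficients $e_i$ of $E$ are nonnegative, with $e_1\geq3^N$ and $e_{2N}\geq6N+32\binom N2>w_{N,2N}$.
Consider
\[
 w_{N+1,i}=w_{N,i}+3w_{N,i-1}+w_{N,i-2}-e_i\qquad(1\leq i\leq2N).
\]
There is always a negative term, and a positive term occurs only for $i=1,2,2N$.
In these cases it is outweighed by $-e_1$, $3w_{N,1}$ and $-e_{2N}$, respectively.
\end{proof}

\section{Faces of dimension at most two}\label{sec5}

We return to an arbitrary step $Q\to Q'$, in the coordinates of Section~\ref{sec2}.

\begin{proposition}\label{prop:two}
One has $f_k(\tp Q)=f_k(\tp Q')$ for $k=0,1$, and $f_2(\tp Q)\leq f_2(\tp Q')$.
\end{proposition}

\begin{proof}
The vertices of $\tp B$ are the points $\pm e$, where $e$ is a vertex of $B$.
Call $e$ and $-e$ \emph{high}, \emph{low} or \emph{free} according as $(L(e),U(e))$ is $(1,1)$, $(0,0)$ or $(0,1)$.
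Thus $e$ is high exactly when it has a coordinate $1$ below $q$, and low exactly when it has a coordinate $0$ above $q$.

The cells of $\RR^{\delta\eta}$ are projections of faces of $\tp Q$ or $\tp Q'$.
Since $Q$ and $Q'$ have $0/1$ vertices, all vertices of these cells are vertices of $\tp B$.
Similarly, $\Sub(L)$, $\Sub(U)$ and $\Sub(L)\vee\Sub(U)$ use only vertices of $B$.

Let $\Gamma$ be a cell of dimension at most two in at least one $\RR^{\delta\eta}$, and fix $u$ in its relative interior.
Let $\Gamma^{\delta\eta}$ be the cell of $\RR^{\delta\eta}$ with $u$ in its relative interior.
In \eqref{eq:identity}, the cell $\Gamma$ is counted with multiplicity
\[
 m(\Gamma)=\sum_{(\delta,\eta):\ \Gamma^{\delta\eta}=\Gamma}\delta\eta.
\]
We prove that $m(\Gamma)\geq0$, with equality unless $\Gamma$ is a triangle.

\smallskip
\noindent\emph{Step 1: representations.}
A \emph{representation} of $u$ is a convex combination
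\[
 u=\sum_e\mu_e^+e+\sum_e\mu_e^-(-e).
\]
It induces the decomposition $v^\pm=\sum_e\mu_e^\pm e$.
Call it \emph{tight for $L^\epsilon$} if $\sum_e\mu_e^\epsilon L(e)=L^\epsilon(u)$, and define tightness for $U^\epsilon$ in the same way.
Tightness means equality in Jensen's inequality.
Hence the vertices of $\Gamma^{\delta\eta}$ are those with positive weight in some representation that is tight for both $L^\delta$ and $U^\eta$.

Every decomposition $(v^+,v^-)$ is induced by a representation with
\begin{equation}\label{eq:adapted}
 \sum_e\mu_e^\pm L(e)=L(v^\pm),\qquad \sum_e\mu_e^\pm U(e)=U(v^\pm).
\end{equation}
To obtain one, express each of $v^+,v^-$ through the vertices of a single cell of $\Sub(L)\vee\Sub(U)$.
For $(u^+,u^-)$ this gives a representation $\mu_0$ that is tight for all four functions.
Its support lies in every $\Gamma^{\delta\eta}$, and in particular in $\Gamma$.

\smallskip
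\noindent\emph{Step 2: cells missing a kind of vertex.}
Suppose that $\Gamma$ has no high vertex.
Then $u$ vanishes below $q$, and $L^\pm(u)=0$.
A representation is tight for $L^\delta$ exactly when $v^\delta$ vanishes below $q$.
As $u=v^+-v^-$, this condition does not depend on $\delta$, so $m(\Gamma)=0$.

Suppose that $\Gamma$ has no low vertex.
Then $u_r=u_{\hat1}$ for all $r>q$, and $U^\pm(u)=h^\pm$.
Tightness for $U^\eta$ means that $v_r^\eta=h^\eta$ for all $r>q$.
This does not depend on $\eta$, so again $m(\Gamma)=0$.

Suppose that $\Gamma$ has no free vertex of sign $\epsilon$.
The representation $\mu_0$ shows that $L^\epsilon(u)=U^\epsilon(u)$.
By Lemma~\ref{lem:count}, both functions are affine on the carrier of $u$, so every representation is tight for both.
If $\Gamma$ has no free vertex at all, the four cells $\Gamma^{\delta\eta}$ therefore coincide, and $m(\Gamma)=0$.

\smallskip
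\noindent\emph{Step 3: cells with all three kinds of vertex.}
Replacing each coordinate $u_p$ by $2u_p-u_{\hat1}$ maps the vertices of $\tp B$ to vertices of a cube.
Thus $\Gamma$ is a triangle or a parallelogram.
For a parallelogram, the four underlying vertices of $B$ split into two pairs with the same sum.
The sum shows whether a pair has a high member and whether it has a low member.
Both pairs would then consist of a high and a low vertex, leaving no free one.
Hence $\Gamma$ is a triangle with exactly one free vertex.
By central symmetry we may assume that this vertex has sign $+$.

Now $\mu_0$ is the only representation supported in $\Gamma$, and it uses all three vertices.
By Step~2, tightness for $L^-$ and $U^-$ is automatic.
Therefore
\[
 \Gamma\subseteq\Gamma^{++}\subseteq\Gamma^{+-}\cap\Gamma^{-+}.
\]
It remains to show that $\Gamma^{+-}=\Gamma^{-+}=\Gamma$ implies $\Gamma^{--}=\Gamma$.
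The hypothesis says that $\mu_0$ is the only representation tight for $L^+$, and also the only one tight for $U^+$.
We show that it is the only representation of $u$.

Let $(u^++d,u^-+d)$ be a decomposition.
Apply \eqref{eq:adapted} to the decompositions given by $d_J$ and $d_I$ in Lemma~\ref{lem:canonical}.
The resulting representations are tight for $L^+$ and for $U^+$, respectively.
Both equal $\mu_0$, so $d=0$.
Thus every representation induces $(u^+,u^-)$.

The weights expressing $u^-$ are unique, since changing them in $\mu_0$ would preserve tightness for $L^+$.
Finally, the cells of $\Sub(L)$ and $\Sub(U)$ with $u^+/h^+$ in their relative interior both equal the simplex spanned by the vertices of $\Gamma$ of sign $+$.
By \eqref{eq:common}, this simplex is a face of $B$.
So the weights expressing $u^+$ are unique as well.
\end{proof}

\section{Ridges}\label{sec6}

Let $P$ have $n\geq1$ elements.
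Index the vertices of $\OO(P)$ by their zero sets, which are the ideals of $P$, and those of $\CC(P)$ by the antichains.
In either case, a chain $K$ defines a linear form $\ell_K$ with value
\[
 \ell_K(X)=(-1)^{|K\cap X|}
\]
at the vertex indexed by $X$.
The facet inequalities of the twisted prism are exactly $\pm\ell_K\leq1$, with $K$ ranging over all chains.
This is \cite[Theorem~2.7]{CFS17} for $\tp\OO(P)$ and is due to Hansen \cite{Han77} for $\tp\CC(P)$.
In particular, the numbers of facets agree.
Two facets meet in a ridge if and only if no third facet contains their intersection.

A \emph{block} is a nonempty union of two chains whose incomparability graph is connected.
It has exactly two ordered partitions into two chains.
Put $D<D'$ if every element of $D$ is below every element of $D'$, and adjoin a minimum $\bot$ and a maximum $\top$ to this poset of blocks.
Since singletons are blocks, $D<D'$ is a cover exactly when no element of $P$ lies strictly between them.
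Blocks are \emph{even} or \emph{odd} according to their size, and $\bot,\top$ count as odd.

Let $\lambda(D)$ and $\rho(D)$ be the numbers of chains of $P$ strictly below and strictly above $D$.
Put $\kappa(D)=2$ for blocks and $\kappa(\bot)=\kappa(\top)=1$.
Give a saturated chain in the poset of blocks the weight $2^m$ if it has $m$ interior members.
Let $M(D)$ be the total weight of the saturated chains from $D$ to $\top$, with $M(\top)=1$.
For odd $D<D'$, let $\omega(D,D')$ be the total weight of the saturated chains from $D$ to $D'$ whose interior members are all even.

\begin{lemma}\label{lem:chainridges}
One has
\[
 f_{n-1}(\tp\CC(P))\geq M(\bot)+2\sum_{D\text{ a block}}\lambda(D)\rho(D).
\]
\end{lemma}

\begin{proof}
A facet form $\nu''$ contains the intersection of the facets $\nu$ and $\nu'$ exactly when $\nu''(X)=\nu(X)$ for all $X$ with $\nu(X)=\nu'(X)$.

First let $\nu=\epsilon\ell_K$ and $\nu'=\epsilon\ell_{K'}$, where the symmetric difference of $K$ and $K'$ is a block $D$.
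We argue as in Chv\'atal's adjacency criterion \cite{Chv75}.
Testing $X=\varnothing$ shows that $\nu''=\epsilon\ell_{K''}$ for some chain $K''$.
Singletons show that $K''$ agrees with $K$ outside $D$.
Each two-element antichain in $D$ must have exactly one element in $K''$.
Connectedness gives $K''\in\{K,K'\}$.
This yields $2\lambda(D)\rho(D)$ ridges for each block $D$.

Next take a saturated chain from $\bot$ to $\top$, and distribute each of its blocks over two disjoint chains $K,K'$.
There are $M(\bot)$ such ordered pairs in total.
Let $\nu=\ell_K$ and $\nu'=-\ell_{K'}$.
By symmetry, assume that $\nu''=\ell_{K''}$.
Singletons show that $K\subseteq K''$ and $K'\cap K''=\varnothing$.
By saturation, each $p\notin K\cup K'$ is incomparable with some $p'\in K\cup K'$.
If $p'\in K$, then $p\notin K''$ because $K''$ is a chain.
If $p'\in K'$, then testing $\{p,p'\}$ gives $p\notin K''$.
Hence $K''=K$, and the two facets meet in a ridge.
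\end{proof}

\begin{lemma}\label{lem:orderridges}
One has
\[
 f_{n-1}(\tp\OO(P))\leq2\sum_{D\text{ even}}\lambda(D)\rho(D)
 +\sum_{\substack{D<D'\\ \text{both odd}}}\kappa(D)\lambda(D)\,\omega(D,D')\,\kappa(D')\rho(D').
\]
\end{lemma}

\begin{proof}
Let the facets $\nu=\epsilon\ell_K$ and $\nu'=\epsilon'\ell_{K'}$ meet in a ridge.
Then no other pair of facet forms has sum $\nu+\nu'$.
The components of the incomparability graph of $K\cup K'$ are linearly ordered.
Each is either a single element of $K\cap K'$ or a block disjoint from $K\cap K'$; only the latter are called blocks in this proof.

A \emph{gap} is a position before, between or after the components.
It divides the chains into lower parts $K_<,K'_<$ and upper parts $K_>,K'_>$.
Call it \emph{split} if $\epsilon(-1)^{|K_<|}\neq\epsilon'(-1)^{|K'_<|}$.
This status changes exactly when one passes an odd block.

At a gap that is not split, exchange $K_>$ and $K'_>$.
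An ideal that misses the upper parts keeps its two values.
An ideal that meets them contains the lower parts, and its two values are interchanged.
Thus $\nu+\nu'$ is preserved, and we conclude:
\begin{enumerate}
\item[(i)] at a gap that is not split, $K_<=K'_<$ or $K_>=K'_>$.
\end{enumerate}
Now let $p\in P$ lie strictly between the lower and upper parts at a split gap.
Exchange the upper parts and add $p$ to both chains.
The two values at an ideal are interchanged if it contains $p$, and unchanged otherwise.
This operation and its inverse preserve $\nu+\nu'$, so:
\begin{enumerate}
\item[(ii)] no element of $P$ fits into a split gap, and no element of $K\cap K'$ is adjacent to one.
\end{enumerate}

If no gap is split, then $\epsilon=\epsilon'$, and by (i) there is exactly one block $D$.
It is even, and there are $2\lambda(D)\rho(D)$ such unordered pairs $\{\nu,\nu'\}$.

Otherwise take a maximal run of split gaps.
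It is bounded by odd $D<D'$, where $D=\bot$ if the run includes the first gap, and $D'=\top$ if it includes the last.
By (ii), the components inside the run are the even interior members of a saturated chain from $D$ to $D'$.
By (i), the chains $K,K'$ agree below $D$ and above $D'$.
The ordered pair $(\nu,\nu')$ is determined by the saturated chain, the ordered partitions of its blocks, the two common chains, and $\epsilon$.
The two choices of $\epsilon$ cancel against the two orderings of the pair.
This gives the second sum.
\end{proof}

The last step is a weighted form of the comparison of cover relations with maximal chains in \cite{HL16}.

\begin{proposition}\label{prop:ridges}
One has $f_{n-1}(\tp\OO(P))\leq f_{n-1}(\tp\CC(P))$.
\end{proposition}

\begin{proof}
For odd $D'\neq\bot$, define $\xi(D')$ by
\begin{equation}\label{eq:excess}
 \lambda(D')+\xi(D')=\sum_{D<D',\ D\text{ odd}}\kappa(D)\lambda(D)\,\omega(D,D').
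\end{equation}
If no element of $P$ is below $D'$, then $\xi(D')=0$.
Otherwise each chain below $D'$ lies weakly below some $p$ for which $D'$ covers $\{p\}$.
There are $2\lambda(\{p\})$ chains weakly below $p$, so $\xi(D')\geq0$.
Moreover, $\rho(D')\leq M(D')$, because each chain above $D'$ is one of the $2^m$ subsets of a maximal such chain with $m$ elements.

For odd $D\neq\top$, cutting a saturated chain at its next odd member gives
\[
 M(D)=\sum_{D'>D,\ D'\text{ odd}}\omega(D,D')\kappa(D')M(D').
\]
Multiply \eqref{eq:excess} by $\kappa(D')M(D')$ and sum over the odd $D'\neq\bot$.
The terms $\kappa\lambda M$ of the odd blocks occur on both sides, and what remains is
\[
 \lambda(\top)+\sum_{D'}\xi(D')\kappa(D')M(D')=M(\bot).
\]
On the other hand, \eqref{eq:excess} turns the bound of Lemma~\ref{lem:orderridges} into
\[
 2\sum_{D\text{ a block}}\lambda(D)\rho(D)+\lambda(\top)+\sum_{D'}\xi(D')\kappa(D')\rho(D').
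\]
Since $\xi\geq0$ and $\rho\leq M$, this is at most the bound of Lemma~\ref{lem:chainridges}.
\end{proof}

\section{Faces of fixed codimension}\label{sec7}

Let $P^\circ$ have minimal elements $a_1,a_2,b_1,b_2$, all lying below two maximal elements $c_1,c_2$.
Form $R(n_1,n_2,n_3)$ by adding mutually incomparable \emph{pieces} of three kinds:
\begin{enumerate}
\item $n_1$ two-element chains above $b_1,b_2$ and below $c_1,c_2$;
\item $n_2$ single elements above $a_1,a_2$ and below $c_1,c_2$;
\item $n_3$ single elements above $a_1,a_2,b_1,b_2$.
\end{enumerate}

\begin{proposition}\label{prop:codim}
Let $j\geq3$.
If $H$ is sufficiently large, and $s$ is sufficiently large in terms of $H$, then $R(s,H^2s,Hs)$ violates \eqref{eq:conj} in codimension $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fibres.}
Use reflected coordinates on $B=\OO(P^\circ)$, so that both twisted prisms project onto the polytope \eqref{eq:base}.
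For each piece, put
\begin{align*}
 L^\pm&=\max\bigl(\{0\}\cup\{\pm u_p:p\in P^\circ\text{ is below the piece}\}\bigr),\\
 U^\pm&=h^\pm-\max\bigl(\{0\}\cup\{\pm u_p:p\in P^\circ\text{ is above the piece}\}\bigr).
\end{align*}
As in Proposition~\ref{prop:identity}, the fibre over $u$ is the difference of the fibres over $u^+$ and $u^-$.
It is therefore a product with one factor for each piece.
A single element gives the interval of that proposition.
A two-element chain gives a difference of two triangles, namely
\[
 \pm z_1,\ \pm z_2\leq U^\pm-L^\mp,\qquad \pm(z_2-z_1)\leq U^\pm-L^\pm
\]
for the order polytope, and
\[
 \pm z_1,\ \pm z_2,\ \pm(z_1+z_2)\leq U^\pm-L^\pm
\]
for the chain polytope.
Near $u=0$ all factors are full-dimensional, and each of their inequalities defines a facet of the factor.

Give an inequality with right-hand side $U^\eta-L^\delta$ the \emph{label} $(\delta,\eta)$.
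For the chain polytope, all labels have the form $(\eta,\eta)$.
For the order polytope, they have the form $(-\eta,\eta)$, except for the bounds on $\pm(z_2-z_1)$.

\smallskip
\noindent\emph{Step 2: the leading term.}
Replace each inequality by linear ones, one for each branch of $L^\delta$ and each branch of $U^\eta$.
Call a piece \emph{active} on a face if one of its linear inequalities is an equality there.
Equalities from distinct pieces are independent, so a face of codimension $j$ has at most $j$ active pieces.
Each set of active pieces accounts for a bounded number of faces.
For fixed $H$, there are thus $O(s^{j-1})$ faces with fewer than $j$ active pieces.

Suppose that there are exactly $j$.
One equality from each active piece then spans all equalities on the face.
Comparing fibre coordinates shows that no inequality \eqref{eq:base} is an equality, and that each active piece has exactly one linear equality.
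Such a face is given by one fibre inequality for each active piece, together with a full-dimensional cell in the common refinement for the corresponding functions $L^\delta$ and $U^\eta$.
Conversely, all these data occur, as one sees near $u=0$.

Fix the $j$ active pieces, and let $\delta,\eta\in\{+,-\}^j$ record the labels.
The functions $L^{\delta_i}$ define a fan in the coordinates $a_1,a_2,b_1,b_2$, and the functions $U^{\eta_i}$ define a fan in the coordinates $c_1,c_2$.
Let $\alpha(\delta)$ and $\beta(\eta)$ be their numbers of maximal cones.
The number of cells is $\alpha(\delta)\beta(\eta)$, and $\alpha(-\delta)=\alpha(\delta)$.

Let $\theta(j_1,j_2,j_3)$ be the resulting number of faces for the chain polytope minus that for the order polytope, when $j_i$ of the fixed pieces are of kind $i$.
The difference of the face numbers in codimension $j$ is
\begin{equation}\label{eq:leading}
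 s^j\sum_{j_1+j_2+j_3=j}\frac{\theta(j_1,j_2,j_3)}{j_1!\,j_2!\,j_3!}\,H^{2j_2+j_3}+O(s^{j-1}).
\end{equation}

\smallskip
\noindent\emph{Step 3: the sign.}
If $j_1=0$, then
\[
 \theta=\sum_\eta\bigl(\alpha(\eta)-\alpha(-\eta)\bigr)\beta(\eta)=0.
\]
Let $j_1=1$, and obtain $\bar\eta$ from $\eta$ by changing the sign of the two-element chain.
For each $\eta$, the chain polytope contributes $3\alpha(\eta)\beta(\eta)$, and the order polytope contributes $(2\alpha(-\eta)+\alpha(-\bar\eta))\beta(\eta)$.
Hence
\begin{equation}\label{eq:theta}
 \theta=\sum_\eta\bigl(\alpha(\eta)-\alpha(\bar\eta)\bigr)\beta(\eta).
\end{equation}
If $j_3=0$, only the two-element chain involves $b_1,b_2$.
Then $\alpha(\eta)=\alpha(\bar\eta)$ and $\theta=0$.

Let $(j_1,j_2,j_3)=(1,j-2,1)$.
Here $\beta(\eta)=3$ if all pieces of the first two kinds have the same sign, and $\beta(\eta)=6$ otherwise.
Replacing $\beta$ by $\beta-6$ does not change \eqref{eq:theta}.
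Writing one sign for each kind, and using the symmetries of $\alpha$, we obtain
\[
 \theta=-6\bigl(\alpha(+,+,+)+\alpha(-,-,+)-2\alpha(+,-,+)\bigr).
\]

A maximal cone counted by $\alpha(\delta_1,\delta_2,+)$ records the largest of the five numbers $0,u_{a_1},u_{a_2},u_{b_1},u_{b_2}$.
It also records the largest or smallest member, according to the sign, of each of the triples $(0,u_{b_1},u_{b_2})$ and $(0,u_{a_1},u_{a_2})$.
A triple containing the overall maximum has $k_+=1$ choice of largest member and $k_-=2$ choices of smallest member.
A triple not containing it has three choices.
Thus
\[
 \alpha(\delta_1,\delta_2,+)=k_{\delta_1}k_{\delta_2}+6k_{\delta_1}+6k_{\delta_2},
\]
and $\theta(1,j-2,1)=-6(13+28-2\cdot20)=-6$.

This term has degree $2j-3$ in $H$.
Every other nonzero term of the sum in \eqref{eq:leading} has $j_1\geq2$, or $j_1=1$ and $j_3\geq2$, and so has degree at most $2j-4$.
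The sum is therefore negative for large $H$, and \eqref{eq:leading} is then negative for large $s$.
\end{proof}

\section{Proof of the classification and the exponential gap}\label{sec8}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Add the elements of $P$ to $I$ in the order of a linear extension, and apply Proposition~\ref{prop:two} at each step.
This proves (a) for $k\leq2$.
The cases $k=n$ and $k=n-1$ were proved in Section~\ref{sec6}.
Part (b) follows from Theorem~\ref{thm:formula} and Lemma~\ref{lem:signs}, since $2N+1=n-4$.
Part (c) is Proposition~\ref{prop:codim}.

For (d), write $\phi(Q)=F_Q(1)$ for the number of nonempty faces of $Q$.
A face of $\tp Q$ either lies at height $\pm1$ or corresponds to a face of the middle slice $\frac12(Q-Q)$.
Hence
\[
 \phi(\tp Q)=2\phi(Q)+\phi(Q-Q).
\]
Also $\phi(Q)\leq\phi(Q-Q)$, because the normal fan of $Q-Q$ refines that of $Q$.

Put $O=\OO(P_3)$ and $C=\CC(P_3)$.
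By \eqref{eq:three} we have $\phi(\tp O)>\phi(\tp C)$, whereas $\phi(O)\leq\phi(C)$ by \cite[Theorem~1.1]{Fou26}.
It follows that
\[
 \gamma=\frac{\phi(O-O)}{\phi(C-C)}>1.
\]
The disjoint union of $m$ copies of $P_3$ has order polytope $O^m$ and chain polytope $C^m$.
Since $\phi$ is multiplicative on products,
\[
 \phi(\tp(O^m))\geq\phi(O-O)^m=\gamma^m\phi(C-C)^m\geq\frac{\gamma^m}{3}\,\phi(\tp(C^m)).\qedhere
\]
\end{proof}

\end{document}
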